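\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Recolouring and a Relaxed Hadwiger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wood [\emph{European J.\ Combin.}, 2010] deduced from an announced theorem of Norin and Thomas that graphs with no $K_t$-minor can be coloured with $\lceil\frac{7t-3}{2}\rceil$ colours so that monochromatic components have bounded size. We give a short direct proof that uses no connectivity theory and no decomposition of the graph. It needs only $2t-2$ colours, which may be drawn from arbitrary lists. The proof has two ingredients: (1) an extremal choice of a colouring, in the style of Haxell, and (2) a count of the vertices adjacent to many disjoint connected sets.
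\end{abstract}

\maketitle

\section{Introduction}

Most work on colouring graphs with an excluded minor\footnote{Graphs are finite and simple. A non-empty set $X\subseteq V(G)$ is \emph{connected} if it induces a connected subgraph. It \emph{touches} a vertex $v$ if it contains $v$ or a neighbour of $v$. A \emph{colouring} is any assignment of colours to the vertices, so adjacent vertices may share a colour.} descends from the following conjecture, posed in 1943 \cite{Hadwiger}.

\medskip\noindent\textbf{Hadwiger Conjecture.}
If $K_t$ is not a minor of $G$, then $\chi(G)\leq t-1$.
\medskip

This holds for $t\leq6$ \cite{RST}, but a recent preprint gives counterexamples for large $t$ \cite{OpenAIa}. Other recent preprints show that $ct$ colours suffice for a large constant $c$ \cite{NS,OpenAIb}.

Far fewer colours are known to suffice if small monochromatic components are tolerated. A \emph{cluster} of a colouring is the vertex set of a component of the subgraph induced by one colour class. Kawarabayashi and Mohar \cite{KM} obtained clusters of bounded size with $\lceil\frac{31}{2}t\rceil$ colours. Wood reduced the number of colours as follows.

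\begin{theorem}[Wood \cite{Wood}]
\label{thm:Wood}
For every integer $t\geq1$ there is an integer $N_t$ for which each graph with no $K_t$-minor has a colouring with at most $\lceil\frac{7t-3}{2}\rceil$ colours and no cluster of more than $N_t$ vertices.
\end{theorem}

Wood's proof combines an induction over small separations, a theorem on contractible edges, and a theorem of Norin and Thomas whose proof has not yet been fully written (see \cite{DEMW}). Using the graph minor structure theorem, the number of colours was later lowered to $3t-3$ \cite{LO}, to $2t-2$ \cite{DN}, and finally to the optimal $t-1$ \cite{DEMW}.

The simplest earlier proof of Theorem~\ref{thm:Wood} is due to van den Heuvel and Wood \cite{HW}, and uses $2t-2$ colours. They partition the graph into minimal connected pieces, maintaining a complete minor around every component of what remains. A separate lemma $2$-colours each piece, and these colourings are combined with a greedy colouring of the quotient graph.

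The proof given here has no such structural stage. It deletes one vertex, colours the rest by induction, and recolours single vertices until the deleted vertex fits. It yields the following result.

\begin{theorem}
\label{thm:Main}
For every integer $t\geq2$ there is an integer $N_t$ with the following property. If $G$ has no $K_t$-minor, and each vertex $v$ has a list $L(v)$ of at least $2t-2$ colours, then $G$ can be coloured from these lists with no cluster of more than $N_t$ vertices.
\end{theorem}

Theorem~\ref{thm:Wood} follows by taking all the lists equal, since $2t-2\leq\lceil\frac{7t-3}{2}\rceil$, and for $t=1$ the graph has no vertices.

The argument in \cite{HW} is also short, and it gives a smaller $N_t$ than ours. The saving here is in structure more than in length, and it is what allows lists. The proofs in \cite{KM,Wood} work for lists, whereas the product colouring in \cite{HW} does not. To our knowledge, Theorem~\ref{thm:Main} gives the first unconditional proof of the list version of Theorem~\ref{thm:Wood}.

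The first ingredient, in Section~\ref{sec:List}, is a lexicographically minimal sequence of intended colour changes. This device is adapted from Haxell's alternating-tree method for hypergraph matchings and independent transversals \cite{Haxell}; see also \cite{GH}. Transversals were previously used to obtain small clusters in graphs of bounded degree \cite{ADOV,HST}. The second ingredient, in Section~\ref{sec:Contraction}, is a small extension of a counting lemma of Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS}. The observation that joins them is that whatever obstructs a colour change is a large connected set. Such sets can be contracted, so the count can take the place of a degree bound in Haxell's method.

We also use Mader's classical edge bound \cite{Mader}: for each $t\geq2$ there is an integer $d=d_t$ such that\footnote{For completeness, here is the standard induction showing that $d_t=2^{t-2}-1$ works. The case $t=2$ is trivial. For $t\geq3$, let $H$ be minor-minimal with more than $d_t|V(H)|$ edges. Every edge is in at least $d_t$ triangles, since otherwise it could be contracted. So the neighbourhood of a non-isolated vertex induces a graph of minimum degree at least $d_t>2d_{t-1}$. That graph has a $K_{t-1}$-minor, and hence $H$ has a $K_t$-minor.}
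\begin{equation}
\label{eq:Mader}
|E(H)|\leq d\,|V(H)|\quad\text{for every graph $H$ with no $K_t$-minor.}
\end{equation}

\section{List Colouring}
\label{sec:List}

Let $\FF$ be a family of pairwise disjoint connected sets in a graph with no $K_t$-minor. A vertex is \emph{$\FF$-heavy} if it has neighbours in at least $t-1$ members of $\FF$ that do not contain it. Lemma~\ref{lem:Heavy} below says that at most $(2d^2+d)|\FF|$ vertices are $\FF$-heavy. This section uses nothing else about minors.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $N:=N_t:=2d^2+d+1$. Call a colouring \emph{good} if it respects the lists and every cluster has at most $N$ vertices. Let $G$ be a counterexample with the fewest vertices, and fix a vertex $v_1$.

A \emph{plan} consists of a good colouring $f$ of $G-v_1$ and a sequence $(v_1,c_1),\dots,(v_m,c_m)$ of distinct vertices $v_j$ with colours $c_j\in L(v_j)$, where $m\geq1$, subject to the two conditions below. Let $X_j$ be the cluster that would contain $v_j$ if we gave $v_j$ the colour $c_j$ and left $f$ otherwise unchanged. For each $j\geq2$ we require:
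\begin{enumerate}
\item[(P1)] $v_j\in X_1\cup\dots\cup X_{j-1}$, and
\item[(P2)] $c_j\neq c_i$ whenever $i<j$ and $X_i$ touches $v_j$.
\end{enumerate}
Informally, $v_j$ is in the way of an earlier colour change, and would be in the way of none if it had colour $c_j$.

By the minimality of $G$, there is a plan with $m=1$. Among all plans, over all $f$ and $m$, choose one whose \emph{score}
\[
(|X_1|,\dots,|X_m|,\infty)
\]
is lexicographically least. There are finitely many scores, so this is possible. The final entry ensures that extending a plan lowers its score.

Let $B_j:=X_j-\{v_j\}$. For $j\geq2$, (P1) puts $v_j$ in some $B_i$ with $i<j$, so $f(v_j)=c_i\neq c_j$ by (P2). Also, $v_1$ is uncoloured. Hence each $B_j$ is the union of the clusters of $f$ that have colour $c_j$ and contain a neighbour of $v_j$. By (P2), none of these clusters lies in an earlier $B_i$. Thus
\begin{equation}
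\label{eq:Disjoint}
\{v_1\},B_1,\dots,B_m\text{ are pairwise disjoint.}
\end{equation}

\textbf{Case I:} $|X_j|\leq N$ for some $j$.
Obtain $f'$ from $f$ by giving $v_j$ the colour $c_j$. Every cluster of $f'$ other than $X_j$ is contained in a cluster of $f$, so $f'$ is good. Since $G$ has no good colouring, $j\geq2$. Let $i<j$ be least with $v_j\in X_i$.

Consider how $X_1,\dots,X_i$ change when $f$ is replaced by $f'$. By (P2), each of these sets that touches $v_j$ has a colour other than $c_j$. So $X_1,\dots,X_{i-1}$ are unchanged, while $X_i$ loses $v_j$ and gains nothing. Conditions (P1) and (P2) for the first $i$ pairs involve only $X_1,\dots,X_{i-1}$. Therefore $f'$ and $(v_1,c_1),\dots,(v_i,c_i)$ form a plan with a lower score, which is a contradiction.

\textbf{Case II:} $|X_j|>N$ for every $j$.
By \eqref{eq:Disjoint} and (P1), each $X_j$ with $j\geq2$ meets exactly one earlier set, namely the $X_i$ with $v_j\in B_i$. So $X_1,\dots,X_m$ can be placed, in this order, into two families $\FF_1$ and $\FF_2$, each consisting of pairwise disjoint connected sets.

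By Lemma~\ref{lem:Heavy}, at most $(N-1)m$ vertices are $\FF_1$-heavy or $\FF_2$-heavy. By \eqref{eq:Disjoint}, the set $X_1\cup\dots\cup X_m$ has at least $Nm+1$ vertices. Hence it contains a vertex $v\notin\{v_1,\dots,v_m\}$ that is heavy for neither family. This vertex lies in exactly one $X_i$, and has neighbours in at most $t-2$ further sets of each family. Thus at most $2t-3$ of the sets $X_i$ touch $v$, and some $c\in L(v)$ differs from all the corresponding colours $c_i$. Appending $(v,c)$ gives a plan with a lower score, which is again a contradiction.
\end{proof}

\section{Counting by Contraction}
\label{sec:Contraction}

It remains to count the heavy vertices. The first paragraph of the following proof is the argument of Edwards et al.\ \cite[2.2]{EKKOS}.

\begin{lemma}
\label{lem:Heavy}
Let $\FF$ be a family of pairwise disjoint connected sets in a graph $G$ with no $K_t$-minor. Then at most $(2d^2+d)|\FF|$ vertices of $G$ are $\FF$-heavy.
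\end{lemma}

\begin{proof}
Contract each member of $\FF$ to a vertex, and let $S$ be the set of these vertices. Treat the heavy vertices outside $\bigcup\FF$ one at a time. Each such vertex $v$ has at least $t-1$ neighbours in $S$. Two of them, say $x$ and $y$, are non-adjacent, since there is no $K_t$-minor. Contract $v$ into $x$, which creates the new edge $xy$ within $S$. By \eqref{eq:Mader}, this can happen at most $d|S|$ times. So at most $d|\FF|$ heavy vertices lie outside $\bigcup\FF$.

Let $H$ be the minor of $G$ with vertex set $\FF$ in which two sets are adjacent if an edge of $G$ joins them. For $X\in\FF$, the previous paragraph applied to the family of neighbours of $X$ in $H$ shows that at most $d\deg_H(X)$ vertices of $X$ are $\FF$-heavy. Summing over $X$ gives at most $2d|E(H)|\leq2d^2|\FF|$ heavy vertices inside $\bigcup\FF$.
\end{proof}

\section{Final Remarks}

Kostochka \cite{Kostochka} and Thomason \cite{Thomason} proved \eqref{eq:Mader} with $d=O(t\sqrt{\log t})$. Hence both theorems hold with $N_t=O(t^2\log t)$.

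\smallskip
The same proof shows that graphs with no $K_{s,r}$-minor can be coloured from lists of size $2s$ with clusters of bounded size. Replace $t-1$ by $s$ in the definition of a heavy vertex, and let $d:=d_{s+r}$. Only the first paragraph of the proof of Lemma~\ref{lem:Heavy} needs a new argument, for which we follow \cite{OOW}. Contract heavy vertices for as long as one of them has two non-adjacent neighbours in $S$. This takes at most $d|S|$ steps. Each remaining heavy vertex is adjacent to all of some $s$-clique in $S$. The graph on $S$ is $2d$-degenerate, so it has at most $\binom{2d}{s-1}|S|$ such cliques, and each has at most $r-1$ common neighbours. So at most $d'|\FF|$ heavy vertices lie outside $\bigcup\FF$, where $d':=d+(r-1)\binom{2d}{s-1}$. The rest of the proof then gives clusters of size at most $(2d+1)d'+1$. Without lists, $s+1$ colours are known to suffice, by means of the structure theorem \cite{DEMW}.

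\smallskip
The list size in Theorem~\ref{thm:Main} cannot be reduced below $t-1$ \cite{EKKOS}. Dvo\v{r}\'ak and Norin \cite{DN} proved that $t-1$ suffices for $t\leq9$, and announced the same for all $t$. Our factor of $2$ arises because each $v_j$ with $j\geq2$ lies in two of the sets $X_i$, one for its present colour and one for its intended colour. We do not know whether a recolouring argument can avoid this loss.

\end{document}
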